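\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Rb}{\overline R}

\title{Coherence of Integer-Valued Polynomial Rings}
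\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the ring \(\Int(D)\) of integer-valued polynomials is
coherent, for all Noetherian domains \(D\) and for all integrally closed
domains \(D\). In the Noetherian case the answer depends only on the associated
primes of the completions of \(D\) at its maximal ideals of finite index.
Coherence is then equivalent both to the finite conductor property and to the
coherence of all polynomial rings over \(\Int(D)\). For an order in a number
field, it holds exactly when the order is unibranched at every prime. The
positive direction rests on a description of \(\Int(D)\), modulo a constant, as
a ring of locally constant functions. The negative direction exhibits two
constants whose principal ideals have an intersection that is not finitely
generated.
\end{abstract}

\maketitle

\section{Introduction}

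Throughout, \(D\) is an integral domain, \(K\) is its field of fractions, and
\[
  \Int(D)=\{f\in K[X] : f(D)\subseteq D\}.
\]
A ring is \emph{coherent} if its finitely generated ideals are finitely
presented. It is \emph{stably coherent} if its polynomial rings in finitely many
variables are all coherent. A domain is a \emph{finite conductor domain} if the
intersection of any two principal ideals is finitely generated. Already
\(\Int(\Z)\) fails to be Noetherian, so the basic finiteness question is the
following.

\begin{quote}
For which domains \(D\) is \(\Int(D)\) coherent?
\end{quote}

The known positive cases come from stronger properties. If \(D\) is a Dedekind
domain with finite residue fields, then \(\Int(D)\) is a Pr\"ufer domain
\cite[Chapter VI]{CC}, and Gilmer, Heinzer, and Lantz \cite{GHL} studied when
\(\Int(D)\) is Noetherian. Cahen, Loper, and Tartarone \cite{CLT} determined
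when \(\Int(D)\) is a Pr\"ufer \(v\)-multiplication domain. Boynton and
Sather-Wagstaff \cite{BSW} settled coherence and the finite conductor property
for polynomials that are integer-valued on a \emph{finite} subset of \(D\). For
\(\Int(D)\) itself we know of no earlier answer, even when \(D\) is an order in
a quadratic field. This note gives the answer for Noetherian domains and for
integrally closed domains.

\begin{theorem}\label{thm:main}
For a Noetherian domain \(D\), the following conditions are equivalent.
\begin{enumerate}
\item \(\Int(D)\) is stably coherent.
\item \(\Int(D)\) is coherent.
\item \(\Int(D)\) is a finite conductor domain.
\item For every maximal ideal \(\fm\) with \(D/\fm\) finite, the completion
      \(R\) of \(D_\fm\) has one of the following two properties:
  \begin{enumerate}
  \item[(a)] \(\dim R=1\), and \(R\) has exactly one minimal prime;
  \item[(b)] no associated prime \(P\) of \(R\) satisfies \(\dim R/P=1\).
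  \end{enumerate}
\end{enumerate}
\end{theorem}

For a one-dimensional Noetherian local domain, the minimal primes of the
completion are in bijection with the maximal ideals of the integral closure
\cite{Katz}. So (a) says that \(D_\fm\) is one-dimensional and
\emph{unibranched}, meaning that its integral closure is local. We do not assume
that the integral closure is finite. As a concrete instance, for \(n\ge 1\),
\[
  \Int(\Z[n\sqrt{-1}])\text{ is coherent}
  \iff
  \text{no prime }p\equiv 1 \pmod 4\text{ divides }n.
\]

The second result needs two standard terms. A prime \(\fp\) of \(D\) is an
\emph{int prime} if \(\Int(D)\not\subseteq D_\fp[X]\). A nonzero ideal is a
\emph{\(t\)-ideal} if it contains \((J^{-1})^{-1}\) for each of its nonzero
finitely generated subideals \(J\), and a prime \(t\)-ideal is called a
\emph{\(t\)-prime}.

\begin{theorem}\label{thm:normal}
Let \(D\) be an integrally closed domain. Then \(\Int(D)\) is coherent if and
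only if the following three conditions hold.
\begin{enumerate}
\item[(i)] \(D[X]\) is coherent.
\item[(ii)] Every int prime of \(D\) has height one.
\item[(iii)] Every \(t\)-prime of \(D\) that is not an int prime contains a
      finitely generated ideal that lies in no int prime.
\end{enumerate}
\end{theorem}

Both proofs go through the criterion of the next section. That criterion holds
for every domain, but outside these two classes we do not turn it into a
condition on \(D\) alone.

\section{A Coherence Criterion}

We use the following facts from \cite[Chapter 2]{Glaz}. Over a coherent ring,
the kernel of a map between finitely presented modules is finitely generated.
Coherence passes to finite products, to quotients by finitely generated ideals,
and to direct limits with flat transition maps. A coherent domain is a finite
conductor domain.

For a \(D\)-module \(M\), put \(M_K=K\otimes_D M\), and let \(M_\tor\) be the
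kernel of \(M\to M_K\). We say that \(M\) has \emph{bounded torsion} if
\(dM_\tor=0\) for some nonzero \(d\in D\).

\begin{lemma}\label{lem:torsion}
Let \(B\) be a domain containing \(D\) such that \(B_K\) is Noetherian.
\begin{enumerate}
\item Every finitely generated ideal of \(B\) is isomorphic to \(M/M_\tor\) for
      some finitely presented \(B\)-module \(M\).
\item Suppose that \(B/dB\) is coherent for every nonzero \(d\in D\). If \(M\)
      is a finitely presented \(B\)-module with bounded torsion, then
      \(M/M_\tor\) is finitely presented.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write the ideal as \(B^n/N\). Choose a finitely generated submodule
\(N'\subseteq N\) with \(N'_K=N_K\), and put \(M=B^n/N'\). Since \(B^n/N\) is
torsion-free, we have \(M_\tor=N/N'\).

For (2), let \(dM_\tor=0\) with \(d\ne0\). Multiplication by \(d\) induces a map
\[
  M/dM\longrightarrow M/d^2M
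\]
of finitely presented modules over the coherent ring \(B/d^2B\). Its kernel is
therefore finitely generated. If \(dm=d^2m'\), then \(m-dm'\in M_\tor\), so this
kernel equals \((M_\tor+dM)/dM\). Moreover \(M_\tor\cap dM=dM_\tor=0\). The
kernel is thus isomorphic to \(M_\tor\). Hence \(M_\tor\) is finitely generated,
and (2) follows.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let \(D\) be any domain, and let \(B\) be a ring with
\(D[X]\subseteq B\subseteq K[X]\). Then \(B\) is coherent if and only if
\(B/dB\) is coherent for every nonzero \(d\in D\).
\end{proposition}

\begin{proof}
Only sufficiency needs an argument. Write a nonzero finitely generated ideal of
\(B\) as \(M/M_\tor\), with \(M\) finitely presented. Then \(M_K\) is isomorphic
to a nonzero ideal of \(K[X]\), so it is free on one element \(m\), which we may
take in \(M\). Since \(M\) is finitely generated, \(dM\subseteq Bm\) for some
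nonzero \(d\in D\). The module \(Bm\cong B\) is torsion-free, so \(dM_\tor=0\).
Now apply Lemma~\ref{lem:torsion}(2).
\end{proof}

We also record three facts from \cite[Chapter I]{CC}. If \(f\in\Int(D)\) has
degree at most \(N\) and \(a_0,\dots,a_N\in D\), then Cramer's rule gives
\begin{equation}\label{eq:vandermonde}
  \prod_{i<j}(a_j-a_i)\cdot f\in D[X].
\end{equation}
It follows that, for a prime \(\fp\) of \(D\),
\begin{equation}\label{eq:infinite}
  \Int(D)\subseteq D_\fp[X]\qquad\text{if \(D/\fp\) is infinite.}
\end{equation}
In particular, int primes are maximal. Finally, for a multiplicative set
\(S\subseteq D\setminus\{0\}\),
\begin{equation}\label{eq:localize}
  S^{-1}\Int(D)=\Int(S^{-1}D)\qquad\text{if \(D\) is Noetherian.}
\end{equation}

\section{The Completion}\label{sec:completion}

In Sections~\ref{sec:completion}--\ref{sec:obstruction}, \((D,\fm)\) is a
Noetherian local domain with finite residue field, and \(D\) is not a field. We
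write \(A=\Int(D)\), denote the completion of \(D\) by \(R\), and fix an
arbitrary nonzero element \(\pi\in\fm\). By faithful flatness, \(\pi\) is a
nonzerodivisor of \(R\), both \(K\) and \(R\) embed in \(K\otimes_D R\), and
\(K\cap R=D\).

The first lemma is routine; for its last two parts compare \cite{GHL}.

\begin{lemma}\label{lem:basic}
The ring \(A\) has the following properties.
\begin{enumerate}
\item Every \(f\in A\) maps \(R\) into \(R\).
\item If \(\depth D\ge2\), then \(A=D[X]\).
\item If \(R\) has property \textup{(b)}, then \(A\) is a finite
      \(D[X]\)-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero \(d\in D\) with \(df\in D[X]\). The continuous map
\(df\colon R\to R\) sends the dense subset \(D\) into the closed ideal \(dR\).
This gives (1).

Let \(T\) be the set of \(x\in K\) such that \(\fm^nx\subseteq D\) for some
\(n\). By \eqref{eq:infinite}, a coefficient of an element of \(A\) lies in
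\(D_\fp\) for every prime \(\fp\ne\fm\), and so it lies in \(T\). Thus
\[
  D[X]\subseteq A\subseteq T[X],
  \qquad
  T/D=H^0_\fm(K/D)\cong H^1_\fm(D).
\]
If \(\depth D\ge2\), then \(H^1_\fm(D)=0\), which proves (2).

Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS} applies to the
complete ring \(R\). It says that \(H^1_\fm(R)\) is finitely generated provided
that
\[
  \depth R_P+\dim R/P\ge2
\]
for every nonmaximal prime \(P\). This is exactly property (b). Since
\(H^1_\fm(R)=H^1_\fm(D)\otimes_DR\), faithful flatness shows that \(T\) is a
finite \(D\)-module. As \(D[X]\) is Noetherian, (3) follows.
\end{proof}

We shall use Kaplansky's form of the Weierstrass theorem \cite{Kaplansky}: if
\(F\) is a field with a rank-one valuation, then every continuous \(F\)-valued
function on a compact subset of \(F\) is a uniform limit of polynomials. The
next lemma lifts it through nilpotents. We write \(1_U\) for the characteristic
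function of a set \(U\).

\begin{lemma}\label{lem:approx}
Let \(O\) be a one-dimensional complete Noetherian local ring with finite
residue field and a unique minimal prime \(P\). Let \(\pi\) be a nonzerodivisor
in its maximal ideal, and write \(a\mapsto\bar a\) for the map
\(O\to\overline O=O/P\). For every open and closed set
\(U\subseteq\overline O\) and every \(n\ge1\), there is a polynomial
\(e\in O[1/\pi][X]\) such that
\[
  e(a)\in 1_U(\bar a)+\pi^nO\qquad\text{for all }a\in O.
\]
\end{lemma}

\begin{proof}
The integral closure of the complete domain \(\overline O\) is a discrete
valuation ring, finite over \(\overline O\). Hence \(\overline O\) is a compact
open subring of the valued field \(F=\overline O[1/\pi]\). By Kaplansky's
theorem, some polynomial over \(F\) is congruent to \(1_U\) modulo
\(\pi\overline O\) at every point of \(\overline O\). Lift it to
\(e_0\in O[1/\pi][X]\), and choose \(c\ge0\) with \(\pi^ce_0\in O[X]\). For
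\(a\in O\) we obtain
\[
  e_0(a)-1_U(\bar a)\in\bigl(\pi O+P[1/\pi]\bigr)\cap\pi^{-c}O
  =\pi O+\pi^{-c}P.
\]

The ideal \(P\) is nilpotent, so the ring \(O'=\sum_{j\ge0}\pi^{-cj}P^j\) is a
finite \(O\)-module. Put \(\fb=\pi O'+\pi^{-c}PO'\). The second summand is a
nilpotent ideal of \(O'\), and some power of \(\pi\) multiplies \(O'\) into
\(O\). Therefore \(\fb^N\subseteq\pi^nO\) for large \(N\).

Define \(e_{j+1}=3e_j^2-2e_j^3\). The identities
\[
  e_{j+1}=e_j^2(3-2e_j),\qquad 1-e_{j+1}=(1-e_j)^2(1+2e_j)
\]
show by induction that \(e_j(a)-1_U(\bar a)\in\fb^{2^j}\) for all \(a\in O\).
Take \(e=e_j\) with \(j\) large.
\end{proof}

\section{The Unibranched Case}

In this section \(R\) has property (a). Let \(P\) be its minimal prime, and put
\[
  \Rb=R/P,\qquad Q=R[1/\pi]=K\otimes_DR.
\]
The ideal \(P\) is nilpotent and the ring \(Q\) is Artinian. Let \(\Lambda\) be
the ring of those functions \(P\to R\) that are induced by polynomials in
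\(Q[X]\). For a ring \(\Gamma\), write \(C(\Rb,\Gamma)\) for the ring of locally
constant functions \(\Rb\to\Gamma\).

When \(P=0\) we have \(\Lambda=R\), and the next result is the known
Stone--Weierstrass theorem for analytically irreducible domains
\cite[Chapter III]{CC}. In general, \(\Lambda\) records the behavior of a
polynomial in the nilpotent directions.

\begin{proposition}\label{prop:structure}
The \(R\)-module \(\Lambda\) embeds in \(R^s\) for some \(s\), and for every
\(n\ge1\) there is a ring isomorphism
\[
  A/\pi^nA\cong C(\Rb,\Lambda/\pi^n\Lambda).
\]
\end{proposition}

\begin{proof}
If \(P^N=0\), then the \(Q\)-module of all polynomial functions \(P\to Q\) is
generated by \(1,X,\dots,X^{N-1}\). It therefore has finite length. The kernels
of the evaluations at the points of \(P\) have zero intersection, so finitely
many of them already have zero intersection. Evaluation at these points embeds
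\(\Lambda\) in \(R^s\). Note also that \(\pi^n\Lambda\) consists exactly of the
polynomial functions on \(P\) with values in \(\pi^nR\).

We first replace \(A\) by
\[
  A^*=\{f\in Q[X] : f(R)\subseteq R\}.
\]
Lemma~\ref{lem:basic}(1) and the equality \(K\cap R=D\) give
\(A^*\cap K[X]=A\). Hence \(A\cap\pi^nA^*=\pi^nA\). Since \(\pi D\) is
\(\fm\)-primary, we have \(R=D+\pi^jR\) for all \(j\), and so \(Q=K+\pi^nR\).
Each element of \(A^*\) is thus congruent modulo \(\pi^nR[X]\) to an element of
\(A^*\cap K[X]\). It follows that \(A/\pi^nA=A^*/\pi^nA^*\).

Next choose a set \(\Sigma\subseteq R\) of representatives for
\(R/(P+\pi R)\). Every \(y\in\Rb\) has a unique expansion
\(y=\sum_{j\ge0}\bar u_j\pi^j\) with \(u_j\in\Sigma\). Put
\(\sigma(y)=\sum_j u_j\pi^j\in R\). Then \(\sigma\) is a set-theoretic section
of \(R\to\Rb\), and
\begin{equation}\label{eq:section}
  y-y'\in\pi^m\Rb\quad\Longrightarrow\quad\sigma(y)-\sigma(y')\in\pi^mR.
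\end{equation}
For \(f\in A^*\) and \(y\in\Rb\), let \(\Phi(f)(y)\) be the class in
\(\Lambda/\pi^n\Lambda\) of the function
\[
  P\longrightarrow R,\qquad z\longmapsto f(\sigma(y)+z).
\]
If \(\pi^cf\in R[X]\), then \eqref{eq:section} shows that \(\Phi(f)\) is
constant on the cosets of \(\pi^{n+c}\Rb\). We obtain a ring homomorphism
\[
  \Phi\colon A^*\longrightarrow C(\Rb,\Lambda/\pi^n\Lambda).
\]
Every element of \(R\) has the form \(\sigma(y)+z\), so the kernel of \(\Phi\)
is \(\pi^nA^*\).

To see that \(\Phi\) is surjective, let \(\lambda\in\Lambda\) be induced by
\(g\in Q[X]\), and choose \(c\ge0\) with \(\pi^cg\in R[X]\). Let
\(U=y_0+\pi^m\Rb\) be any coset with \(m\ge n+c\). By Lemma~\ref{lem:approx}
there is \(e\in Q[X]\) with \(e(a)\in1_U(\bar a)+\pi^{n+c}R\) for all
\(a\in R\). Put
\[
  f(X)=e(X)\,g\bigl(X-\sigma(y_0)\bigr).
\]
Let \(a=\sigma(y)+z\) with \(z\in P\). Since \(g(R)\subseteq\pi^{-c}R\), we have
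\[
  f(a)\equiv1_U(y)\,g\bigl(z+\sigma(y)-\sigma(y_0)\bigr)
      \equiv1_U(y)\,g(z)\pmod{\pi^nR},
\]
where the second congruence uses \eqref{eq:section}. As \(g(z)\in R\), this
shows that \(f\in A^*\) and that \(\Phi(f)\) is the class of \(1_U\lambda\).
Because \(\Rb\) is compact, every locally constant function is a finite sum of
functions of this form.
\end{proof}

From now on, \(\Y\) denotes a finite, possibly empty, list of variables.

\begin{corollary}\label{cor:quotient}
The following statements hold.
\begin{enumerate}
\item The ring \((A/\pi A)[\Y]\) is coherent.
\item There is an integer \(\nu\) such that every finitely generated ideal of
      \(A\) containing a power of \(\pi\) is generated by \(\nu+1\) elements.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring \(\Gamma=\Lambda/\pi^n\Lambda\) is finite, and \(C(\Rb,\Gamma)\) is the
increasing union of the finite rings
\[
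  \Gamma_j=\operatorname{Map}(\Rb/\pi^j\Rb,\Gamma).
\]
Each map \(\Gamma_j\to\Gamma_{j+1}\) is a product of diagonal maps, so it is
flat. Thus \(C(\Rb,\Gamma)[\Y]\) is a direct limit of Noetherian rings with flat
transition maps. This proves (1).

Put \(\nu=s\cdot\operatorname{length}(R/\pi R)\). If \(L\subseteq R^s\) is a
submodule, then \(\pi\) is \(L\)-regular, so the length of \(L/\pi L\) is the
multiplicity of \(L\) with respect to \(\pi\). Multiplicity is additive and
nonnegative, so this length is at most \(\nu\). By Nakayama's lemma, every ideal
of \(\Lambda\) is generated by \(\nu\) elements. The same then holds for the
ideals of each \(\Gamma_j\), and hence for the finitely generated ideals of
\(A/\pi^nA\), whatever \(n\) is. Adding the generator \(\pi^n\) proves (2).
\end{proof}

Since \(\pi\) was arbitrary, Proposition~\ref{prop:criterion} already shows that
\(A\) is coherent. For polynomial rings over \(A\) we need one more step.

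\begin{proposition}\label{prop:bounded}
Let \(M\) be a finitely presented \(A[\Y]\)-module such that \(M_K\) is flat
over \(K[X]\). Then \(M_\tor\) is killed by a power of \(\pi\).
\end{proposition}

\begin{proof}
We have \(A[1/\pi]=K[X]\), so \(M\) is flat over \(A\) away from \(V(\pi)\). In
this situation the flattening theorem of Raynaud and Gruson
\cite[Premi\`ere partie, Th\'eor\`eme 5.2.2]{RG} provides a finitely generated
ideal \(J\subseteq A\), containing a power of \(\pi\), with the following
property. If \(W\to\Spec A\) is the blow-up of \(J\), then the pullback of \(M\)
modulo its \(J\)-power torsion is finitely presented over \(\mathcal O_W[\Y]\)
and flat over \(W\).

By Corollary~\ref{cor:quotient}(2), every power of \(J\) is generated by
\(\nu+1\) elements. The fibers of \(W=\operatorname{Proj}\bigoplus_kJ^k\)
therefore have bounded Hilbert functions, and so they are finite. A proper
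quasi-finite morphism is finite \cite[18.12.4]{EGA}. Hence \(W=\Spec A'\), where
\(A\subseteq A'\subseteq A[1/\pi]\) and \(A'\) is a finite \(A\)-module. Choose
\(c\) with \(\pi^cA'\subseteq A\).

Let \(L\) be the \(J\)-power torsion submodule of \(M\otimes_AA'\). The quotient
by \(L\) is finitely presented over \(A'[\Y]\), so \(L\) is finitely generated.
Thus \(\pi^bL=0\) for some \(b\). The quotient is also flat over \(A'\), so it
has no \(\pi\)-torsion. For \(m\in M_\tor\) we conclude that
\(m\otimes1\in L\), and hence that \(\pi^bm\otimes1=0\). Applying the
\(A\)-linear map \(\pi^c\colon A'\to A\) to the second factor gives
\(\pi^{b+c}m=0\).
\end{proof}

\section{An Explicit Obstruction Ideal}\label{sec:obstruction}

We drop the assumption (a) and consider the ideal
\[
  I=\{f\in A : f(D)\subseteq\fm\}.
\]
The first step below uses the fact that closeness of two arguments along a
single branch forces their values to agree modulo \(\fm\). In dimension one this
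fact underlies the description of the spectrum of \(A\) in
\cite[Chapter V]{CC}. Ma \cite[Section 4]{Ma} used it, for a domain with two
branches, to show that \(\Int(D)\) need not be flat over \(D\).

\begin{proposition}\label{prop:obstruction}
Suppose that \(R\) has neither property \textup{(a)} nor property
\textup{(b)}. Then \(I\) is not finitely generated, and there is a nonzero
\(b\in D\) with
\[
  \pi A\cap bA=bI.
\]
In particular, \(A\) is not a finite conductor domain.
\end{proposition}

\begin{proof}
\emph{Step 1: the ring \(A/I\) is finite.}
It suffices to find \(r\) such that
\begin{equation}\label{eq:congruence}
  a-a'\in\fm^r\quad\Longrightarrow\quad f(a)-f(a')\in\fm
\end{equation}
for all \(a,a'\in D\) and \(f\in A\). Indeed, \(A/I\) then embeds in the ring of
maps \(D/\fm^r\to D/\fm\).

Suppose that \(\dim D\ge2\), and let \(a-a'\in\fm\). By the principal ideal
theorem, \(a-a'\) lies in a prime \(\fp\ne\fm\). By \eqref{eq:infinite} we have
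\(f\in D_\fp[X]\), so \(f(a)-f(a')\in\fp D_\fp\cap D=\fp\). Thus
\eqref{eq:congruence} holds with \(r=1\).

Suppose that \(\dim D=1\). Since (a) fails, \(R\) has distinct minimal primes
\(P_1\) and \(P_2\). Their sum contains \(\fm^rR\) for some \(r\). If \(u\in R\)
and \(z\in P_i\), then Lemma~\ref{lem:basic}(1) gives
\[
  f(u+z)-f(u)\in P_i[1/\pi]\cap R=P_i.
\]
Given \(a-a'\in\fm^r\), write \(a-a'=z_1+z_2\) with \(z_i\in P_i\). Passing from
\(a'\) to \(a'+z_1\) and then to \(a\), we find that
\[
  f(a)-f(a')\in(P_1+P_2)\cap D\subseteq\fm.
\]

\emph{Step 2: the ring \(A/I^n\) is infinite for some \(n\).}
Since (b) fails, there is \(c\in R\) whose annihilator is a prime \(P\) with
\(\dim R/P=1\). Choose \(n\) with \(c\notin\fm^nR\). Put \(\Rb=R/P\), and note
that the nonzerodivisor \(\pi\) does not lie in \(P\).

Let \(U\subseteq\Rb\) be open and closed. Apply Lemma~\ref{lem:approx} to the
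domain \(\Rb\), and write the resulting polynomial as \(\pi^{-j}\bar g\) with
\(g\in R[X]\). For every \(a\in R\) we have
\(g(a)\in\pi^j\bigl(1_U(\bar a)+\pi^nR\bigr)+P\). Since \(cP=0\), this gives
\begin{equation}\label{eq:cg}
  c\,g(a)\in\pi^j\bigl(c\,1_U(\bar a)+\fm^nR\bigr).
\end{equation}

Put \(\fa=\pi^j\fm^n\). The class of \(c\) in \(R/\fa R\) is killed by
\(P+\fa R\), which contains a power of \(\fm R\). By flatness, and because
\(H^0_\fm(D/\fa)\) has finite length,
\[
  H^0_\fm(R/\fa R)=H^0_\fm(D/\fa)\otimes_DR=H^0_\fm(D/\fa).
\]
Therefore \(cR\subseteq D+\fa R\), and there is \(h\in D[X]\) with
\(h\equiv cg\pmod{\fa R[X]}\). Put \(f_U=h/\pi^j\in K[X]\). By \eqref{eq:cg},
\[
  f_U(a)\in c\,1_U(\bar a)+\fm^nR\qquad\text{for all }a\in D.
\]
In particular \(f_U(a)\in K\cap R=D\), so \(f_U\in A\).

The image of \(D\) is dense in \(\Rb\), and \(c\notin\fm^nR\). Distinct sets
\(U\) therefore give distinct functions \(f_U\colon D\to D/\fm^n\). The infinite
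profinite space \(\Rb\) has infinitely many open and closed subsets, while every
element of \(I^n\) induces the zero function \(D\to D/\fm^n\). Hence \(A/I^n\)
is infinite.

\emph{Step 3: conclusion.}
If \(I\) were finitely generated, each \(I^k/I^{k+1}\) would be a finitely
generated module over the finite ring \(A/I\). Then \(A/I^n\) would be finite,
contrary to Step 2.

Since \(P\) is an associated prime, \(\depth D=\depth R\le\dim R/P=1\); see
\cite[Proposition 1.2.13]{BH}. Thus \(\fm\) is associated to \(D/\pi D\), say
\(\fm=(\pi D:_Db)\) with \(b\in D\). Clearly \(b\ne0\). For \(f\in A\), we have
\(bf\in\pi A\) if and only if \(bf(a)\in\pi D\) for all \(a\in D\), that is, if
and only if \(f\in I\). Hence \(\pi A\cap bA=bI\).
\end{proof}

\section{The Noetherian Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All four conditions hold if \(D\) is a field, so assume that it is not. Put
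\(A=\Int(D)\). The implications (1)\(\Rightarrow\)(2)\(\Rightarrow\)(3) hold for
every domain. The finite conductor property passes to localizations, so
(3)\(\Rightarrow\)(4) follows from \eqref{eq:localize} and
Proposition~\ref{prop:obstruction}. We now assume (4) and prove (1).

\emph{Step 1: a decomposition.}
Let \(d\in D\) be a nonzero nonunit. Let \(\fm_1,\dots,\fm_r\) be the maximal
ideals of height one that contain \(d\) and have finite residue field. They are
isolated points of \(\Spec(D/dD)\). Hence
\[
  dD=\fa_0\fa_1\cdots\fa_r
\]
with pairwise comaximal ideals \(\fa_i\), where \(\fa_i\) is \(\fm_i\)-primary
for \(i\ge1\). We omit the index \(0\) if \(\fa_0=D\). Put \(S_i=1+\fa_i\) and
\(D_i=S_i^{-1}D\). Let \(N\) be a \(D\)-module each of whose elements is killed
by a power of \(d\). The Chinese remainder theorem gives
\begin{equation}\label{eq:split}
  N\cong\prod_iS_i^{-1}N.
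\end{equation}

For \(i\ge1\) we have \(D_i=D_{\fm_i}\). Its completion is one-dimensional, so
it cannot have property (b). It therefore has property (a).

We claim that \(\Int(D_0)\) is Noetherian. The maximal ideals of \(D_0\)
correspond to the maximal ideals \(\fm\supseteq\fa_0\) of \(D\). If \(D/\fm\) is
infinite, or if \(\fm\) is not associated to \(D/dD\), then
\(\Int(D_\fm)=D_\fm[X]\) by \eqref{eq:infinite} and
Lemma~\ref{lem:basic}(2). Only finitely many \(\fm\) remain. Each has finite
residue field and height at least two, so the completion of \(D_\fm\) has
property (b). By Lemma~\ref{lem:basic}(3), \(\Int(D_\fm)\) is then a finite
\(D_\fm[X]\)-module, and by \eqref{eq:localize} its generators can be taken in
\(A\). All these generators, together with \(1\), generate \(\Int(D_0)\) as a
\(D_0[X]\)-module, since they do so locally on \(\Spec D_0\). This proves the
claim.

\emph{Step 2: coherence modulo constants.}
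By \eqref{eq:split} and \eqref{eq:localize},
\[
  (A/dA)[\Y]\cong\prod_i\bigl(\Int(D_i)/d\Int(D_i)\bigr)[\Y].
\]
The factor with \(i=0\) is Noetherian, and the other factors are coherent by
Corollary~\ref{cor:quotient}(1). So \(A[\Y]/dA[\Y]\) is coherent for every
nonzero \(d\in D\).

\emph{Step 3: bounded torsion.}
By Lemma~\ref{lem:torsion}(1), a given finitely generated ideal of \(A[\Y]\) has
the form \(M/M_\tor\) with \(M\) finitely presented. Then \(M_K\) is isomorphic
to an ideal of \(K[X,\Y]\), so it is flat over the principal ideal domain
\[
  K[X]=\varinjlim_{d\ne0}A[1/d].
\]
For a finitely presented module over a finitely presented algebra, flatness over
a direct limit of base rings already holds at some stage \cite[11.2.6]{EGA}.
Thus \(M[1/d]\) is flat over \(A[1/d]\) for some nonzero nonunit \(d\in D\). In
particular, each element of \(M_\tor\) is killed by a power of \(d\).

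Apply Step 1 to this \(d\). By \eqref{eq:split}, \(M_\tor\) is the product of
the torsion submodules of the finitely presented \(\Int(D_i)[\Y]\)-modules
\(S_i^{-1}M\). Each factor is killed by a single power of \(d\). For \(i=0\)
this holds because \(\Int(D_0)[\Y]\) is Noetherian, and for \(i\ge1\) it is
Proposition~\ref{prop:bounded} with \(\pi=d\). So \(M\) has bounded torsion. By
Step 2 and Lemma~\ref{lem:torsion}(2), the given ideal is finitely presented.
\end{proof}

\begin{corollary}\label{cor:finitetype}
Let \(D\) be a domain that is finitely generated over \(\Z\) or over a field.
Then \(\Int(D)\) is coherent if and only if \(D_\fm\) is unibranched for every
maximal ideal \(\fm\) of height one with finite residue field. In particular,
for an order \(D\) in a number field \(K\), the ring \(\Int(D)\) is coherent if
and only if \(\Spec\mathcal O_K\to\Spec D\) is bijective.
\end{corollary}

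\begin{proof}
Each \(D_\fm\) is a quotient of a regular local ring. Hence every associated
prime \(P\) of its completion \(R\) satisfies \(\dim R/P=\dim D_\fm\)
\cite[Theorem 2.1.15]{BH}. So (b) holds exactly when the height of \(\fm\) is
not one.
\end{proof}

The order \(\Z[n\sqrt{-1}]\) has a single prime above each prime divisor of
\(n\), and it is regular elsewhere. This gives the example in the introduction.

Embedded primes cannot be left out of Theorem~\ref{thm:main}. By a theorem of
Lech \cite{Lech}, every complete Noetherian local ring of positive depth that
contains a field is the completion of a Noetherian local domain. If \(D\) has
completion
\[
  \F_2[[x,y,z]]/(z^2,yz),
\]
then \(\Int(D)\) is not coherent because of the embedded prime \((y,z)\),
although the completion is two-dimensional and has only one minimal prime.

\begin{corollary}
There is a stably coherent going-down domain that is not locally divided.
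\end{corollary}

\begin{proof}
By Lech's theorem, choose a Noetherian local domain \(D\) with completion
\(\F_2[[x,y]]/(y^2)\). It is one-dimensional and unibranched, has finite residue
field, and is not analytically irreducible. For such \(D\), Cahen, Chabert,
Dobbs, and Tartarone \cite{CCDT} proved that \(\Int(D)\) is a going-down domain
and is not locally divided. It is stably coherent by Theorem~\ref{thm:main}.
\end{proof}

\section{The Integrally Closed Classification}

A \emph{Pr\"ufer \(v\)-multiplication domain}, or PvMD, is a domain whose
localization at every \(t\)-prime is a valuation domain. Recall that nonzero
principal ideals, nonzero intersections of \(t\)-ideals, and primes minimal over
\(t\)-ideals are again \(t\)-ideals. An integrally closed coherent domain is a
PvMD \cite{Zafrullah}, and a polynomial ring over a Pr\"ufer domain is coherent
\cite[Section 7.3]{Glaz}. We also need the following result.

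\begin{proposition}[Cahen, Loper, and Tartarone \cite{CLT}]\label{prop:CLT}
The ring \(\Int(D)\) is a PvMD if and only if \(D\) is a PvMD that satisfies
conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:normal}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Put \(A=\Int(D)\). This ring is integrally closed, because an element of
\(K(X)\) integral over \(A\) is a polynomial whose values on \(D\) are integral
over \(D\). If \(A\) or \(D[X]\) is coherent, then so is \(D\). Indeed, given
finitely many constants, generators of their relations over the larger ring
yield generators over \(D\) by evaluation at \(0\). By
Proposition~\ref{prop:CLT}, each side of the asserted equivalence therefore
implies that \(D\) is a coherent PvMD, that (ii) and (iii) hold, and that \(A\)
is a PvMD. We assume all of this, and show that \(A\) is coherent if and only if
\(D[X]\) is.

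Fix a nonzero \(d\in D\), and let \(Z\) be the set of int primes containing
\(d\). Its members are maximal ideals of height one.

\emph{Step 1: \(Z\) is open and closed in \(\Spec(D/dD)\).}
For \(f\in A\), put
\[
  \fc_f=\{a\in D : af\in D[X]\},\qquad Z_f=V(\fc_f+dD).
\]
The ideal \(\fc_f\) is finitely generated because \(D\) is coherent. A prime
\(\fp\) contains \(\fc_f\) exactly when \(f\notin D_\fp[X]\), so
\(Z=\bigcup_fZ_f\). Any \(\fp\in Z_f\) is minimal over \(dD\). Hence
\(u\fc_f^n\subseteq dD\) for some \(n\) and some \(u\notin\fp\), and \(Z_f\)
contains every prime of \(D/dD\) that avoids \(u\). Thus each \(Z_f\) is open,
and so is \(Z\).

To prove that \(Z\) is closed, we may assume that it is nonempty. Then
\(\fr=\bigcap_{\fp\in Z}\fp\) is a \(t\)-ideal. Let \(\fq\) be a prime minimal
over \(\fr\), so that \(\fq\) is a \(t\)-prime. Suppose that \(\fq\) is not an
int prime. By (iii), it contains a finitely generated ideal \(J\) lying in no
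member of \(Z\). By minimality, \(uJ^n\subseteq\fr\) for some \(n\) and some
\(u\notin\fq\). Then \(u\) lies in every member of \(Z\), so
\(u\in\fr\subseteq\fq\), a contradiction. Thus \(\fq\in Z\), and in particular
\(\fq\) is maximal. Hence \(V(\fr)=Z\).

It follows that \(dD=\fa_0\fa_1\) with comaximal, necessarily invertible, ideals
such that \(V(\fa_1)=Z\). The inclusion \(D[X]\subseteq A\) becomes an equality
at every prime of \(D\) containing \(\fa_0\). Therefore
\begin{equation}\label{eq:compare}
\begin{aligned}
  A/dA&\cong(D/\fa_0)[X]\times A/\fa_1A,\\
  D[X]/dD[X]&\cong(D/\fa_0)[X]\times(D/\fa_1)[X].
\end{aligned}
\end{equation}

\emph{Step 2: the second factors in \eqref{eq:compare} are coherent.}
We may again assume that \(Z\) is nonempty. The maximal ideals of
\(D_1=(1+\fa_1)^{-1}D\) come from \(Z\), which consists of \(t\)-primes. So
\(D_1\) is a Pr\"ufer domain, and \((D/\fa_1)[X]=D_1[X]/dD_1[X]\) is coherent.

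By quasi-compactness, \(Z=Z_{f_1}\cup\dots\cup Z_{f_m}\) for some \(f_k\in A\).
Let \(N\ge1\) bound their degrees, and consider the monic polynomial
\[
  G(X)=\prod_{0\le i<j\le N}(X^j-X^i).
\]
By \eqref{eq:vandermonde}, \(G(D)\subseteq\fc_{f_k}\) for every \(k\). The
finitely generated ideal \(\fc_{f_1}\cdots\fc_{f_m}\) lies in the radical of
\(\fa_1\). Hence some power \(G^e\) maps \(D\) into \(\fa_1\). For \(h\in A\) we
obtain \(\fa_1^{-1}G(h)^e\subseteq A\), and so \(G(h)^e\in\fa_1A\). Thus
\(A/\fa_1A\) is integral over the zero-dimensional ring \(D/\fa_1\), and it is
itself zero-dimensional.

Every prime of \(A\) containing \(\fa_1A\) is therefore minimal over \(dA\).
Such a prime is a \(t\)-prime, so the localization of \(A\) at it is a valuation
domain. It follows that a finitely generated ideal \(J\supseteq\fa_1A\) is
locally principal, hence invertible, hence finitely presented. Since \(\fa_1A\)
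is finitely generated, \(J/\fa_1A\) is finitely presented over \(A/\fa_1A\). So
\(A/\fa_1A\) is coherent.

By \eqref{eq:compare} and Step 2, \(A/dA\) is coherent if and only if
\(D[X]/dD[X]\) is coherent. This holds for every nonzero \(d\), and
Proposition~\ref{prop:criterion}, applied to both \(A\) and \(D[X]\), finishes
the proof.
\end{proof}

\begin{corollary}
If \(D\) is a Pr\"ufer domain, then \(\Int(D)\) is coherent if and only if it is
a PvMD. If \(D\) is a Krull domain, then \(\Int(D)\) is coherent if and only if
\(D[X]\) is coherent.
\end{corollary}

\begin{proof}
A Pr\"ufer domain satisfies (i), so the first statement follows from
Theorem~\ref{thm:normal} and Proposition~\ref{prop:CLT}. Let \(D\) be a Krull
domain. All primes containing a divisorial ideal \(\fc_f\) are maximal. They are
therefore minimal over it and have height one, which gives (ii). The
\(t\)-primes of \(D\) are its height-one primes, and each of them contains two
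elements that lie together in no other height-one prime. This gives (iii).
\end{proof}

\section{Use of AI}

This note, including its proofs, was produced by an AI system. It has not been
checked by a human reader or by a proof assistant. Results taken from the
literature are stated in the form in which they are used. The statements and
numbering of the older references were recalled from memory.

\end{document}
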